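\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lie}{\mathfrak}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}
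\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Deformations of surface group representations]
{Deformations of surface group representations in real simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every real simple Lie group and every genus $g\ge 2$, we determine the
components of the space of surface group representations that contain only
Zariski dense representations. They occur exactly for the Lie algebras
$\lie{so}(n,n+1)$ and $\lie{su}(p,q)$ with $p$ and $q$ coprime. Every
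representation outside them deforms into a proper reductive subgroup.
\end{abstract}

\maketitle

\section{Introduction}

One usually gets to know a component of a space of representations by finding
in it a representation with values in a smaller group. This paper decides when
that search must fail.

Let $\Gamma$ be the fundamental group of a closed oriented surface of genus
$g\ge2$. Let $G$ be the group of real points of a connected adjoint $\R$-simple
algebraic group, and let $G^0$ be its identity component. We call a connected
component of $\Hom(\Gamma,G)$ \textbf{totally dense} if every representation in
it has Zariski dense image. A representation can be deformed into a proper
reductive algebraic subgroup exactly when its component is not totally dense.
Our question is therefore: \emph{which components are totally dense?}

The first examples in higher rank are due to Bradlow, Garc\'ia-Prada and Gothen
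\cite{BGG12}; see also Guichard--Wienhard \cite{GW}. By the main theorem of
\cite{BGG12}, exactly $2g-3$ of the $3\cdot2^{2g}+2g-4$ components of maximal
representations in $\Sp(4,\R)$ are totally dense. The same paper shows that no
maximal component for $\Sp(2n,\R)$, $n\ge3$, is. Alessandrini and Collier
\cite{AC} treated maximal representations in $\SO_0(2,3)$. Collier \cite{Co}
constructed components $\cX_d$, $0<d\le n(2g-2)$, for $\SO(n,n+1)$, and
conjectured that those with $d<n(2g-2)$ are totally dense
\cite[Conjecture 6.7]{Co}. The other components for $\SO(p,q)$, $2<p\le q$,
contain non-dense representations \cite{ABC}. The opposite problem, of deforming
a representation to a dense one, was studied by Kim and Pansu \cite{KP}.

We answer the question for all $G$ and all components, with no assumption of
maximality or positivity. The full statement is Theorem~\ref{thm:main}. In
short form it reads as follows.

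\begin{theorem}\label{thm:intro1}
The totally dense components all lie in $\Hom(\Gamma,G^0)$. They are:
\begin{enumerate}
\item for $G^0=\PSL(2,\R)$, the components with non-zero Euler number;
\item for $G=\SO(n,n+1)$, $n\ge2$, the components lying over $\cX_d$ with
$0<d<n(2g-2)$;
\item for $G=\PU(p,q)$, with $1\le p<q$ coprime, the components whose Toledo
invariant satisfies one of the two explicit arithmetic conditions of
Theorem~\ref{thm:main}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:intro2}
Some representation of $\Gamma$ in $G$ cannot be deformed into a proper
reductive algebraic subgroup if and only if the Lie algebra of $G$ is
$\lie{so}(n,n+1)$, or $\lie{su}(p,q)$ with $p,q\ge1$ coprime.
\end{theorem}

Section~\ref{sec:semisimple} extends the classification to all connected
semisimple groups with finite centre. We point out three consequences.
\begin{itemize}
\item Collier's conjecture holds.
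\item The components found in \cite{BGG12}, with their counterparts of opposite
Toledo invariant, are the only totally dense ones for any $\Sp(2n,\R)$,
$n\ge2$. Exceptional groups have none.
\item For $\PU(p,q)$, the coprimality of rank and degree that forces
irreducibility \cite{BGG03} is neither sufficient nor necessary for total
density, even when $\gcd(p,q)=1$; see Table~\ref{tab}.
\end{itemize}

Our tool is Hitchin's method \cite{Hi87,Hi92} of minimizing the norm of the
Higgs field. In a totally dense component the minimum is a smooth point, and it
determines a grading of the complexified Lie algebra. Such minima have been
classified for several families of classical groups, for instance in
\cite{Hi92,BGG03,ABC}, and the magical $\lie{sl}_2$-triples of \cite{BCG} give
examples in general. In Section~\ref{sec:minima} we show, for all simple Lie
algebras together, that a dense minimum either belongs to $\SO(n,n+1)$ or comes
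from a holomorphic map to a Hermitian symmetric space.
Sections~\ref{sec:I}--\ref{sec:III} analyze these possibilities.

\section{Background on Higgs bundles and Zariski density}\label{sec:background}

From now on ``dense'' means Zariski dense.

\subsection{Compact and complex groups}\label{sub:compact}

If $G$ is compact or complex, the components of $\Hom(\Gamma,G)$ are labelled
by the obstruction class $c\in\pi_1(G)$ \cite{AB,Li}. View $c$ as a central
element of the universal cover. Let $T$ be a maximal torus of the cover, and let
$w$ represent a Coxeter element. Since $w$ fixes no non-zero vector in the Lie
algebra of $T$, there is $t\in T$ with $[w,t]=c$. Send one pair of standard
generators of $\Gamma$ to $w,t$ and the others to $1$. This gives a non-dense
representation of class $c$, so no component is totally dense.

We may thus assume that $G$ is non-compact and that the complexification $\fg$
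of its Lie algebra $\fg_\R$ is simple.

\subsection{Higgs bundles and representations}

Fix a complex structure $X$ on the surface, with canonical bundle $K$. Let
$H\subset G$ be a maximal compact subgroup and let $\fg=\fh\oplus\fm$ be the
complexified Cartan decomposition. A \textbf{$G$-Higgs bundle} $(E,\phi)$
consists of a holomorphic $H^\C$-bundle $E$ and a section
$\phi\in H^0(E(\fm)\otimes K)$. It is semistable, or polystable, if and only if
its \textbf{adjoint Higgs bundle} $(E(\fg),\ad\phi)$ is. A semistable Higgs
bundle determines a point of the moduli space $\cM(G)$ of polystable ones, and
this point varies continuously in families. Stability and semistability are
open conditions. See \cite{GGM,Sch}.

The non-abelian Hodge correspondence \cite{Hi87,Cor,Si,GGM} is a homeomorphism
from $\cM(G)$ to the space of conjugacy classes of reductive representations.
A polystable $(E,\phi)$ carries a harmonic metric, with Chern connection
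$\nabla$, and its representation $\rho$ is the holonomy of
$\nabla+\phi+\phi^*$. The adjoint Higgs bundle is stable if and only if
$\Ad\circ\rho$ is irreducible on $\fg$. Also, $\phi=0$ if and only if $\rho$
has relatively compact image.

Each component of $\Hom(\Gamma,G)$ maps onto a component of $\cM(G)$. A
non-reductive representation deforms to its semisimplification, which lies in a
proper Levi subgroup. So total density can be tested on $\cM(G)$, and we apply
the words ``dense'' and ``totally dense'' to its points and components.

\begin{lemma}\label{lem:dense}
A semistable $(E,\phi)$ determines a dense point of $\cM(G)$ if and only if
$\phi\neq0$ and the adjoint Higgs bundle is stable.
\end{lemma}

\begin{proof}
Passing to the associated polystable object does not change whether the adjoint
Higgs bundle is stable, so we may assume polystability. A dense representation
is unbounded and irreducible on $\fg$. Conversely, the complexified Lie algebra
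of the Zariski closure is an invariant subspace of $\fg$, and it is non-zero if
$\phi\ne0$.
\end{proof}

\subsection{The Hitchin function}

The function $\|\phi\|^2_{L^2}$ is proper on $\cM(G)$, so it attains a minimum
on each component. We use the following criterion; see \cite{Hi92},
\cite[Section 4]{BGG03} and \cite[Section 6.4]{Co19}.

\begin{proposition}\label{prop:criterion}
Let $(E,\phi)$ be a local minimum with $\phi\ne0$ and stable adjoint Higgs
bundle. There is a $\nabla$-parallel self-adjoint section $s$ of $E(\fh)$ with
$[s,\phi]=\phi$. If subscripts denote eigenvalues of $\ad s$, then
$\ad\phi\colon E(\fh)_j\to E(\fm)_{j+1}\otimes K$ is an isomorphism for all
$j>0$.
\end{proposition}

\section{Minima in totally dense components}\label{sec:minima}

\subsection{The grading at a minimum}

\begin{proposition}\label{prop:grading}
Let $(E,\phi)$ be a dense local minimum. There is $s\in\fh$ whose eigenspaces
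give a $\Z$-grading $\fg=\bigoplus\fg_j$ with the following properties.
\begin{enumerate}
\item The even part is $\fh$, the odd part is $\fm$, and $\fg_1$ generates
$\bigoplus_{j>0}\fg_j$.
\item $E$ reduces to the connected subgroup $G_0\subset H^\C$ with Lie algebra
$\fg_0$, and $\phi\in H^0(E(\fg_1)\otimes K)$. In particular the
representation takes values in $G^0$.
\item At each point of $X$ the value $e\in\fg_1$ of $\phi$ satisfies
\begin{equation}\label{eq:star}
\ad e\colon\fg_{2j}\to\fg_{2j+1}\ \text{ is bijective for all }j\ge1.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Take $s$ from Proposition~\ref{prop:criterion}. Being parallel, it reduces $E$
to the centralizer of a fixed element of $\fh$, also called $s$. The bundle of
subalgebras generated by $E(\fh)_0$ and $E(\fm)_{\pm1}$ is preserved by
$\nabla$, $\ad\phi$ and $\ad\phi^*$. It is therefore flat, and by density it is
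all of $E(\fg)$. As $[\fm_1,\fm_{-1}]\subset\fh_0$, it follows that $\fg$ is the
sum of $\fh_0$ and the two subalgebras generated by $\fm_1$ and by $\fm_{-1}$.
This proves (1). The centralizer of $s$ in the adjoint group of $\fg$ is
connected, which gives (2). Part (3) is Proposition~\ref{prop:criterion}.
\end{proof}

Call $e\in\fg_1$ \textbf{non-degenerate} if $(\ad e)^2\colon\fg_{-1}\to\fg_1$
is bijective.

\begin{lemma}\label{lem:sl2}
Let $\fg\neq\lie{sl}_2$. Let $E$ be a $G_0$-bundle and let
$\phi\in H^0(E(\fg_1)\otimes K)$ be non-degenerate at every point. Then the
adjoint Higgs bundle is not stable.
\end{lemma}

\begin{proof}
There is a holomorphic section $\psi$ of $E(\fg_{-1})\otimes K^{-1}$ with
$[\phi,[\phi,\psi]]=\phi$. The sections $\psi$, $[\phi,\psi]$ and $\phi$ vanish
nowhere. They span a proper invariant subbundle $K\oplus\cO\oplus K^{-1}$, of
degree zero.
\end{proof}

\subsection{Identification of the possible gradings}

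We number the simple roots of $\lie{so}_{2n+1}$ as $\alpha_i=\eps_i-\eps_{i+1}$
for $i<n$, and $\alpha_n=\eps_n$. The \textbf{principal grading} gives each of
them degree one.

\begin{proposition}\label{prop:lie}
Let $\fg$ be a graded complex simple Lie algebra such that $\fg_1$ generates
$\bigoplus_{j>0}\fg_j$ and $\fg_2\neq0$. If $e\in\fg_1$ satisfies
\eqref{eq:star}, then either
\begin{enumerate}
\item $e$ is non-degenerate, or
\item $\fg=\lie{so}_{2n+1}$ with $n\ge2$, the grading is principal, and the
component of $e$ along $\alpha_i$ vanishes exactly for $i=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: types.} Note that $e\ne0$. Let $s$ be the grading element.
Complete $e$ to an $\lie{sl}_2$-triple with $h\in\fg_0$ and $f\in\fg_{-1}$.
Then $z=s-h/2$ is semisimple and commutes with the triple. Decompose $\fg$ into
simple $\lie{sl}_2$-modules on which $z$ is scalar. Such a summand has
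\emph{type} $(m,w)$ if it has dimension $2m+1$ and $z$ acts by $w$; we call $m$
its \emph{spin}. It occupies the degrees $w-m,\dots,w+m$. In particular, $e$ is
non-degenerate if $z=0$.

By \eqref{eq:star}, the top degree $w+m$ is not a positive even integer, and
the bottom degree $w-m$ is not an odd integer $\ge3$. By the Killing form, the
types $(m,w)$ and $(m,-w)$ occur together. Hence every type satisfies:
\begin{enumerate}
\item[(a)] $m+|w|$ is an odd integer, unless $m=w=0$;
\item[(b)] if $m\in\Z$ then $|w|\le m+1$;
\item[(c)] if $m\notin\Z$ then $|w|\ge m$.
\end{enumerate}

\emph{Step 2: a Levi subalgebra.} Let $\lie t\ni z$ be a Cartan subalgebra of
the centralizer of the triple, and let $\fl$ be the centralizer of $\lie t$ in
$\fg$. Then $\fl=\lie t\oplus\fl'$, where $\fl'$ is semisimple, contains the
triple and has no summand of spin zero. By (a), all spins in $\fl'$ are odd
integers. So the involution $(-1)^{\deg}$ has trace $-1$ on each summand of
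$\fl'$. An involution of $\fl'$ has trace at least $-\rk\fl'$ \cite{KR}, and the
number of summands is the dimension of the centralizer of $e$ in $\fl'$. Thus
$e$ is a principal nilpotent of $\fl'$.

The spins in $\fl'$ are then its exponents \cite{Ko}. As they are odd, the
simple factors of $\fl'$ are among
\begin{equation}\label{eq:list}
A_1,\quad B_j,\quad C_j,\quad D_{2j}\ \ (j\ge2),\quad E_7,\quad E_8,\quad
F_4,\quad G_2.
\end{equation}
The centralizer of $h$ in $\fl$ is a Cartan subalgebra of $\fg$ containing $s$.
Choose a base $\Pi$ of the roots containing a base $I$ for $\fl'$ such that
$e=\sum_{\beta\in I}e_\beta$. If $I=\Pi$ then $z=0$, so assume $I\ne\Pi$.

\emph{Step 3: two restrictions.} The element $z$ is scalar on each simple
$\fl$-submodule $W$ of $\fg$. We claim:
\begin{enumerate}
\item[(d)] If two simple factors of $\fl'$ act non-trivially on $W$, then both
are of type $A_1$, $W=\C^2\otimes\C^2$, and $z$ vanishes on $W$.
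\item[(e)] For $\alpha\in\Pi\smallsetminus I$, the inclusion
$I\subset I\cup\{\alpha\}$ is none of $C_j\subset C_{j+1}$ $(j\ge2)$,
$C_3\subset F_4$, $D_6\subset E_7$, $E_7\subset E_8$, or
$\{\text{short root}\}\subset G_2$.
\end{enumerate}
In (d), $W$ is a tensor product. By the Clebsch--Gordan rule it contains the
spin $m-1$ along with its largest spin $m$. Then (a) forces $m=1$ and $w=0$,
which proves (d).

In each case of (e), the highest root of $I\cup\{\alpha\}$ is orthogonal to $I$
and contains $\alpha$ twice. The roots containing $\alpha$ once have heights
$1,\dots,c-2$, where the Coxeter number $c$ is even and at least $6$. So the
types $(0,2\alpha(z))$ and $(\frac{c-3}2,\alpha(z))$ both occur. By (b) and
(c), $\frac32\le|\alpha(z)|\le\frac12$, which is absurd.

\emph{Step 4: $I$ has a component of rank at least two.} Suppose that $I$ has
other components, and take a shortest path in the Dynkin diagram from this
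component to the rest of $I$. The sum of its interior nodes is a root that is
non-orthogonal to two components, contrary to (d). So $I$ is connected. By
\eqref{eq:list} and (e), applied also to $C_2\subset C_3\subset F_4$, three
cases remain.

Let $I=B_3$ and $\Pi=F_4$. The remaining simple root generates the spin module
of $B_3$, which has spins $3$ and $0$. By (a), $z$ vanishes on it, so $z=0$.

Let $I=D_4$ and let $\Pi$ be of type $E$. A root outside $\fl$ that is not
orthogonal to $I$ lies in a minuscule $D_4$-module, which again has spins $3$
and $0$. So $z$ is killed by every root not orthogonal to $I$. These roots span,
because the root system is irreducible. Hence $z=0$.

Let $\Pi$ be of type $B$ or $D$. In the standard representation $e$ has one
Jordan block of size $2m+1$, and $N\ge2$ blocks of size one. The element $z$
lies in $\lie{so}_N$; let $w_1,\dots,w_N$ be its eigenvalues. The summands of
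$\Lambda^2\C^{2m+1}$ have $w=0$, and the other types are $(m,w_i)$ and
$(0,w_i+w_j)$ for $i<j$. By (a), the $w_i$ are integers congruent to $m+1$
modulo $2$. Then $w_i+w_j$ is even, hence zero by (a). If $N\ge3$ this gives
$z=0$. If $N=2$ and $|w_1|\le m-1$, then $e$ is non-degenerate. By (b), the
only other possibility is $N=2$ and $|w_1|=m+1$. Then $s$ has the eigenvalues
$0,\pm1,\dots,\pm(m+1)$ on $\C^{2m+3}$, and we are in case (2).

\emph{Step 5: the roots of $I$ are mutually orthogonal.} By (d) and (e), all
spins are at most one. The possible types are
\[
(0,0),\quad(0,\pm1),\quad(1,0),\quad(1,\pm2),\quad
\bigl(\tfrac12,\pm(\tfrac12+2j)\bigr)\ \ (j\ge0).
\]
Suppose that $(1,2)$ does not occur. Then the eigenvalues of $h=2(s-z)$ lie in
$\{0,1,2\}$ on $\fg_1$, and equal $-1$ on $\fg_2$. This contradicts
$[\fg_1,\fg_1]=\fg_2\ne0$.

So $(1,2)$ occurs. By (d) it is a root string
$\gamma,\gamma+\beta,\gamma+2\beta$, with $\beta\in I$, orthogonal to
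$I'=I\smallsetminus\{\beta\}$. Thus $\beta=\eps_2$ and $\gamma=\eps_1-\eps_2$
span a subsystem $B_2$ orthogonal to $I'$, with $\eps_1(z)=2$ and
$\eps_2(z)=0$. If this is the whole root system, we are in case (2) with $n=2$.
Otherwise, by irreducibility, it lies in a subsystem $B_3$ or $C_3$. We rule
out both.

In $B_3$, choose the sign of $\eps_3$ so that $\eps_3(z)\ge0$. The
$\beta$-string through $\eps_3$ has length three, so $\eps_3\perp I'$ by (d).
The long root $\eps_1+\eps_3$ is then orthogonal to $I$. It has type
$(0,2+\eps_3(z))$, contrary to (b).

In $C_3$, the additional roots are $\pm2\omega$ and
$\pm\omega+\frac12(\pm\eps_1\pm\eps_2)$, and we may assume $\omega(z)\ge0$. If
$\omega$ is not orthogonal to $I'$, then by (d) both roots
$\omega+\frac12(\pm\eps_1+\eps_2)$ vanish on $z$, contrary to $\eps_1(z)=2$. If
$\omega\perp I'$, the types $(0,2\omega(z))$ and $(\frac12,\omega(z)+1)$ occur.
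Then (b) gives $0\le\omega(z)\le\frac12$, so $\omega(z)+\frac32$ is not an odd
integer. This contradicts (a).
\end{proof}

\begin{corollary}\label{cor:minima}
Let $(E,\phi)$ be a dense local minimum. Then either $\fg_2=0$, so that
$\fg_\R$ is of Hermitian type, or $G=\SO(n,n+1)$ with $n\ge2$ and the standard
representation turns $(E,\phi)$ into a chain
\begin{equation}\label{eq:chain}
M\xrightarrow{\ \eta\ }K^{n-1}\xrightarrow{\ 1\ }K^{n-2}\xrightarrow{\ 1\ }
\cdots\xrightarrow{\ 1\ }K^{1-n}\xrightarrow{\ \eta\ }M^{-1},
\end{equation}
where $M$ is a line bundle, $0\neq\eta\in H^0(M^{-1}K^n)$ and
$0<\deg M<n(2g-2)$.
\end{corollary}

\begin{proof}
Let $\fg_2\neq0$. By Lemmas~\ref{lem:dense} and~\ref{lem:sl2}, case (2) of
Proposition~\ref{prop:lie} occurs at some point. So the grading is principal,
the real form is $\lie{so}(n,n+1)$, and $G_0$ is a maximal torus. A
non-degenerate element has all its simple root components non-zero. Hence the
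components of $\phi$ along $\alpha_2,\dots,\alpha_n$ vanish nowhere, and the
component $\eta$ along $\alpha_1$ has a zero. This gives \eqref{eq:chain}. By
density the chain is a stable Higgs bundle, so $\eta\ne0$ and $\deg M>0$. As
$\eta$ has a zero, $\deg M<n(2g-2)$.
\end{proof}

\section{Totally dense components -- main results}

\subsection{Components for $\SO(n,n+1)$ and $\PU(p,q)$}

We need two known descriptions.

\begin{theorem}[{Collier \cite[Theorem 4.11]{Co}}]\label{thm:collier}
For $0<d\le n(2g-2)$ there is a connected component $\cX_d$ of
$\cM(\SO(n,n+1))$ whose points have finite automorphism groups. It consists of
the Higgs bundles obtained from a chain \eqref{eq:chain}, with $\deg M=d$ and
$\eta\ne0$, by adding to the Higgs field certain terms that point backwards
along the chain. These terms depend linearly on an arbitrary element of
$H^0(MK^n)\oplus\bigoplus_{j=1}^{n-1}H^0(K^{2j})$.
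\end{theorem}

Now let $n=p+q$. A reductive representation in $\PU(p,q)$ corresponds to a
polystable Higgs bundle $V\oplus W$, of ranks $p$ and $q$, whose Higgs field has
components $\gamma\colon V\to W\otimes K$ and $\beta\colon W\to V\otimes K$. It
is defined up to tensoring with a line bundle. The topological type is the class
of $(a,b)=(\deg V,\deg W)$ in $\Z^2/(p,q)\Z$. Put
\[
k=qa-pb,
\]
so that the Toledo invariant is $2k/n$.

\begin{theorem}[\cite{BGG03,BGGH}]\label{thm:upq}
The representations in $\PU(p,q)$ of a given topological type form a non-empty
set if and only if $|k|\le n\min(p,q)(g-1)$. This set is then connected. If
$k\ge0$, it contains a point with $\beta=0$.
\end{theorem}

If $p$ and $q$ are coprime, $k$ identifies the set of topological types with
$\Z$. We then write $\cR_k$ for the component with invariant $k$.

\begin{definition}
Let $p<q$ be coprime. An integer $k$ is a \textbf{tensor value} if there are
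integers $1\le p_i<q_i$ and $k_i$, $i=1,2$, with $|k_i|\le(p_i+q_i)p_i(g-1)$
and
\[
p=p_1q_2+q_1p_2,\qquad q=p_1p_2+q_1q_2,\qquad
k=(q_2^2-p_2^2)k_1+(q_1^2-p_1^2)k_2 .
\]
\end{definition}

\subsection{Main Theorem}

\begin{theorem}\label{thm:main}
Let $g\ge2$, and let $G$ be the group of real points of a connected adjoint
$\R$-simple algebraic group. A component of $\Hom(\Gamma,G)$ is totally dense
if and only if it is one of the following.
\begin{enumerate}
\item $G^0=\PSL(2,\R)$, and it is a component of $\Hom(\Gamma,G^0)$ with
non-zero Euler number.
\item $G=\SO(n,n+1)$ with $n\ge2$, and it lies over $\cX_d$ with
$0<d<n(2g-2)$.
\item $G=\PU(p,q)$ with $1\le p<q$ coprime, and it is $\cR_k$, where, with
$n=p+q$ and $\Delta=np(g-1)-|k|\ge0$, either
\begin{enumerate}
\item[(A)] $\gcd(k,n)=1$ and $k$ is not a tensor value; or
\item[(B)] $\gcd(k,n)=2$, $q<3p$, $\Delta<n$, and
\[
(xp'\Delta\bmod n)>\Delta\quad\text{for every integer $x$ with }
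p-\tfrac n4\le x\le\tfrac n4 .
\]
Here $p'$ is an inverse of $p$ modulo $n$, and residues are taken in $[0,n)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:intro1} and
\ref{thm:intro2}]
Compact and complex groups were treated in Section~\ref{sub:compact}. For the
other groups, a totally dense component has a dense minimum. By
Proposition~\ref{prop:grading}, the component lies in $\Hom(\Gamma,G^0)$.

If $\fg_2\ne0$ at the minimum, the component is as in (2), by
Corollary~\ref{cor:minima} and Theorem~\ref{thm:collier}. Conversely, the
components in (2) are totally dense by Theorem~\ref{thm:I}. If $\fg_2=0$, then
$G^0=\PU(p,q)$ by Theorem~\ref{thm:II}. For these groups
Theorem~\ref{thm:III} shows that the totally dense components are exactly those
in (1) and (3).

For Theorem~\ref{thm:intro2} it remains to see that (3) is never empty. A
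tensor value satisfies
\begin{equation}\label{eq:gap}
|k|\le n(g-1)\bigl(p_1(q_2-p_2)+p_2(q_1-p_1)\bigr)=n(g-1)(p-2p_1p_2),
\end{equation}
so it has $\Delta\ge2n$. Hence (A) holds when $\Delta=1$.
\end{proof}

\section{Analysis of the components I: the groups $\SO(n,n+1)$}\label{sec:I}

\begin{theorem}\label{thm:I}
If $n\ge2$ and $0<d<n(2g-2)$, then $\cX_d$ is totally dense.
\end{theorem}

\begin{proof}
First let $(E,\phi)$ be a chain \eqref{eq:chain}, with principal grading element
$s$. Its harmonic metric is unique, since its automorphism group is finite. The
gauge transformations $\exp(i\theta s)$ multiply $\phi$ by unit scalars, so they
preserve the metric. Hence $s$ is parallel, and $\nabla$ is a connection for
the maximal torus $G_0$.

The Higgs bundle reduces to the Zariski closure of its holonomy. The
complexified Lie algebra of that group therefore gives a bundle of subalgebras
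of $E(\fg)$ that is $\nabla$-parallel, is closed under adjoints and contains
the values of $\phi$. The section $\eta$ is non-zero, and it has a zero because
$d<n(2g-2)$. By parallel transport, one fibre of this bundle contains elements
\[
e=\sum_{i=1}^n c_ie_i,\qquad e'=\sum_{i=2}^n c_i'e_i,\qquad c_i,c_i'\ne0,
\]
where the $e_i$ are simple root vectors.

Let $\lie b$ be generated by $e$, $e'$ and their adjoints. It is graded and
reductive in $\fg$. So it contains $\lie{sl}_2$-triples through $e$ and $e'$
with neutral elements $h,h'\in\fg_0$. Both satisfy $\alpha_i=2$ for $i\ge2$.
They are distinct, because $e$ is principal and $e'$ is not. Thus $[h-h',e]$ is
a non-zero multiple of $e_1$, and $e_1\in\lie b$. If
$e_1,\dots,e_i\in\lie b$ with $i<n$, then $[[e_i,e_i^*],e]\in\lie b$ shows that
$e_{i+1}\in\lie b$. Hence $\lie b=\fg$, and the chain is dense.

Now let $(E,\phi)$ be any point of $\cX_d$. By Theorem~\ref{thm:collier},
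$\phi=\phi_1+\sum_{j>0}\phi_{-j}$, where $\phi_i$ has degree $i$ and
$(E,\phi_1)$ is a chain. The gauge transformation $t^{-s}$ identifies $t\phi$
with $\phi_1+\sum t^{j+1}\phi_{-j}$, which tends to $\phi_1$ as $t\to0$.
Stability of the adjoint Higgs bundle is open and is unaffected by scaling
$\phi$. By Lemma~\ref{lem:dense}, $(E,\phi)$ is dense.
\end{proof}

\section{Analysis of the components II: Hermitian groups other than
$\PU(p,q)$}\label{sec:II}

\subsection{Generalities}

Let $\fg_\R$ be of Hermitian type and real rank $r$, and fix a grading
$\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ with $\fg_0=\fh$. A \textbf{pair} is a
$G_0$-bundle $E$ with a section $\phi\in H^0(E(\fg_1)\otimes K)$. We use the
following standard facts; see \cite{BGR}.

The $G_0$-orbits in $\fg_1$ are indexed by a lower semicontinuous rank
$0,\dots,r$, and rank $r$ is the open orbit. If $\fg_\R$ is not of tube type,
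the other orbits have codimension at least two. In tube type, the open orbit
consists of non-degenerate elements. Its complement is the zero set of an
irreducible semi-invariant polynomial $\det$, of degree $r$.

The topological type of $E$ is a class $c\in\pi_1(G_0)=\pi_1(G^0)$. Represent it
by a cocharacter $\lambda$ of a maximal torus. The \textbf{Toledo invariant} is
$\tau=-2(\lambda,s)$, where $s$ is the grading element and the invariant form
gives squared length $2$ to the coroots of long roots. A semistable pair
satisfies
\begin{equation}\label{eq:MW}
0\le\tau\le r(2g-2).
\end{equation}
The lower bound holds because $E(\fg_1)$ is invariant, and the upper bound is
the Milnor--Wood inequality. In tube type, $\det\phi$ is a section of a line
bundle of degree $r(2g-2)-\tau$.

\subsection{Deformation to transverse pairs}

Call a pair \textbf{transverse} if $\phi$ is transverse to every $G_0$-orbit.
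This means that $\phi$ misses the orbits of codimension at least two and that,
in tube type, $\det\phi$ has only simple zeros. The Riemann--Roch estimate in
the next proof is modelled on the one used for minima in
\cite[Section~4]{BGG03}.

\begin{lemma}\label{lem:transverse}
Every semistable pair can be deformed, through semistable pairs, to a
transverse one.
\end{lemma}

\begin{proof}
Let $\HH^i$, of dimension $h^i$, be the hypercohomology of the deformation
complex $\ad\phi\colon E(\fg_0)\to E(\fg_1)\otimes K$. The Kuranishi family of
the pair is parametrized by the zero set $U$ of a holomorphic germ
$\HH^1\to\HH^2$. So $\dim U\ge h^1-h^2$, and the members near $0$ are
semistable.

Let $Q'$ be the cokernel sheaf of the complex, and let $Q$ be $Q'$ modulo
torsion. As $X$ is a curve, the maps
\begin{equation}\label{eq:onto}
\HH^1\to H^0(Q')\to H^0(Q)
\end{equation}
are onto, and $\HH^2=H^1(Q)$. The Killing form identifies $Q^*\otimes K$ with
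the kernel of $\ad\phi$ on $E(\fg_{-1})$. This kernel is invariant, so it has
degree at most zero. By Riemann--Roch, $h^0(Q)-h^2\ge(g-1)\rk Q$.

Suppose $Q\neq0$. The kernel of $\HH^1\to H^0(Q)$ then has dimension less than
$\dim U$, so it does not contain the tangent cone of $U$. Choose an arc
$t^jv+O(t^{j+1})$ in $U$ such that $v$ has non-zero image in $H^0(Q)$. At a
general point $x\in X$, the leading term of $\phi_t(x)-\phi(x)$ is not tangent
to the orbit of $\phi(x)$. So $\phi_t(x)$ leaves this orbit, and has larger
rank for small $t\neq0$. Thus the generic rank of $\phi$ goes up. After finitely
many steps we have $Q=0$.

Now $\HH^2=0$, the space $U$ is smooth, and $Q'$ is a torsion sheaf. By
\eqref{eq:onto}, $\HH^1$ maps onto each fibre of $Q'$, which is the normal space
to the orbit of $\phi(x)$. So the universal Higgs field on $U\times X$ is
transverse to all orbits near $\{0\}\times X$. By Sard's theorem, almost all
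nearby pairs are transverse.
\end{proof}

\subsection{Connecting transverse pairs}

For the rest of this section $\fg_\R$ is not isomorphic to any
$\lie{su}(p,q)$. So it is one of
\[
\lie{sp}(2r,\R)\ (r\ge2),\quad \lie{so}^*(2m)\ (m\ge4),\quad
\lie{so}(2,m)\ (m\ge5,\ m\ne6),\quad \lie e_{6(-14)},\quad \lie e_{7(-25)}.
\]

\begin{proposition}\label{prop:connect}
Fix a topological type $c$, with $\tau<r(2g-2)$ if $\fg_\R$ is of tube type.
All semistable pairs of type $c$ lie in one component of $\cM(G)$.
\end{proposition}

\begin{proof}
Let $\cP$ be the algebraic stack of pairs of type $c$, semistable or not, whose
Higgs field has generic rank $r$. It is smooth, since $\HH^2=H^1(Q)=0$. So its
connected components are irreducible, and the semistable locus of each is
connected. By Lemma~\ref{lem:transverse}, it suffices to show that two
transverse pairs $(E,\phi)$ and $(E',\phi')$ lie in the same component of $\cP$.

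This is so if they are isomorphic as $C^\infty$ pairs, because the holomorphic
structures on a smooth bundle that make a given section holomorphic form an
affine space.

\emph{Non-tube type.} Identify $E$ and $E'$ smoothly. The non-open orbits have
real codimension at least four, and $X\times[0,1]$ has dimension three. So a
generic smooth homotopy from $\phi$ to $\phi'$ stays in the open orbit. Since
$G_0$ is a fibre bundle over that orbit, the homotopy lifts to a path of gauge
transformations.

\emph{Tube type: matching the determinants.} Let $L$ be the line bundle
associated to $E$ by $G_0/[G_0,G_0]\cong\C^*$. Then $\det\phi$ is a section of
$L^\ell K^r$ for a fixed $\ell\ne0$. Its divisor $D$ has degree
$N=r(2g-2)-\tau>0$. This defines a morphism from $\cP$ to
\[
B=\{(L,D)\mid D\in\Sym^NX,\ L^\ell K^r\cong\cO(D)\}.
\]
The variety $B$ is an unramified cover of $\Sym^NX$. It is connected, because
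$\pi_1(\Sym^NX)$ maps onto the fundamental group of the Jacobian. So $B$ is
irreducible.

By \eqref{eq:onto}, the zeros of $\det\phi$ can be moved independently at a
transverse pair. Hence the transverse pairs in each of our two components of
$\cP$ cover a non-empty Zariski open subset of $B$. We may therefore assume
that the two pairs have the same $(L,D)$.

Identify $E$ and $E'$ smoothly. A smooth $G_0$-bundle on $X$ reduces to a
maximal torus, and the projection of this torus to $G_0/[G_0,G_0]$ splits. So
every smooth automorphism of $L$ lifts to $E$, and we may assume that
$\det\phi=\det\phi'$.

\emph{Tube type: the gauge transformation.} Let $S$ be the universal cover of
$[G_0,G_0]$, and let $S_v$ be the stabilizer in $S$ of an element of rank $r$.
The possible triples $(S,\fg_1,S_v)$, with complex groups throughout, are
\begin{gather*}
(\SL_r,\Sym^2\C^r,\SO_r),\qquad(\SL_{2r},\Lambda^2\C^{2r},\Sp_{2r}),\\
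(\Spin_m,\C^m,\Spin_{m-1}),\qquad(E_6,\C^{27},F_4).
\end{gather*}
In each case $\det$ is a submersion on the set of elements of rank at least
$r-1$, and $S$ is transitive on its fibres. So the equation $u\phi=\phi'$ has a
smooth solution $u\in E(S)$ near every point of $X$.

Choose solutions on small discs around the points of $D$, and let $X^\circ$ be
the complement of the open discs. Over $X^\circ$ the solutions form a bundle
with connected fibre $S_v$. The only obstruction to extending $u$ lies in
$H^2(X^\circ,\partial X^\circ;\pi_1S_v)$, which is the group of coinvariants of
the local system $\pi_1S_v$. In the last three cases $\pi_1S_v=0$.

In the first case, choose a coordinate $y$ and a frame on one of the discs such
that $\phi=\diag(1,\dots,1,y)$. On the boundary circle, conjugation by
$\diag(1,\dots,1,\sqrt y)$ identifies the stabilizer of $\phi$ with $\SO_r$.
Going once around the circle changes the sign of $\sqrt y$, and so reverses the
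rotations of the last coordinate plane. A full turn of that plane generates
$\pi_1\SO_r$. Hence the group of coinvariants has order at most two.

The matrix $u_0=\diag(1,\dots,1,-1,-1)$ fixes $\phi$ on the whole disc, so we
may replace $u$ by $uu_0$ there. At a boundary point, join $1$ to $u_0$ in the
stabilizer by a half turn. Carried around the circle, this path returns as the
opposite half turn. So the replacement changes the obstruction by a full turn,
and one of the two choices extends over $X$.
\end{proof}

\subsection{Non-dense pairs}

\begin{proposition}\label{prop:models}
Every topological type satisfying \eqref{eq:MW} is the type of a polystable
pair that is not dense.
\end{proposition}

\begin{proof}
For $\lie{sp}(2m,\R)$ and $\lie{so}^*(2m)$ we have $G_0=\GL_m/\{\pm1\}$. A pair
is given by a bundle $V$ of rank $m$, a line bundle $M$, and a symmetric,
respectively skew, map $\gamma\colon V\to V^*\otimes MK$. The degrees of $V$ and
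$M$ determine the topological type, and
\[
\tau=2\deg V-m\deg M,\qquad\text{respectively}\qquad
\tau=\deg V-\tfrac m2\deg M .
\]
The pair is polystable if the Higgs bundle $V\oplus(V^*\otimes M)$ is. Fix $M$
and $\deg V$. Let $f\colon Y\to X$ be a connected unramified cyclic cover of
degree $r$. The direct image $f_*$ preserves degrees and polystability.

For $\lie{sp}(2r,\R)$, take a line bundle $F$ on $Y$ of degree $\deg V$. Then
$F^{-2}f^*(MK)$ has degree $r(2g-2)-\tau\ge0$, and we can choose $F$ so that it
has a non-zero section $\delta$. For $\lie{so}^*(4r)$, take instead a stable
bundle $F$ of rank two and degree $\deg V$, such that $(\det F)^{-1}f^*(MK)$ has
a non-zero section $\delta$. If $\tau=0$, replace $\delta$ by zero. In both
cases $F\oplus(F^*\otimes f^*M)$, with Higgs field $\delta$, is the tensor
product of $F$ with a polystable Higgs bundle of rank two. So
$(V,\gamma)=f_*(F,\delta)$ is polystable. It splits when pulled back to $Y$, so
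it is not dense when $r\ge2$. The construction also gives polystable pairs for
$r=1$.

For $\lie{so}^*(4r+2)$, with $r\ge2$, put
\[
\tau_2=\min\{\lfloor\tau\rfloor,(r-1)(2g-2)\},\qquad
\tau_1=\tau-\tau_2\in[0,2g-2].
\]
Take $V=V_1\oplus V_2$, with ranks $3$ and $2r-2$ and Toledo invariants $\tau_1$
and $\tau_2$. A polystable second summand was just constructed. The first exists
by Theorem~\ref{thm:upq}, since $\lie{so}^*(6)=\lie{su}(1,3)$; tensoring $V_1$
with a line bundle adjusts its $M$ to the given one. The sum is polystable and
not dense.

For the remaining algebras we use the subalgebras \cite{Be}
\begin{gather*}
\lie{su}(2,2)\oplus\lie{so}(m-4)\subset\lie{so}(2,m),\qquad
\lie{su}(2,4)\oplus\lie{su}(2)\subset\lie e_{6(-14)},\\
\lie{so}^*(12)\oplus\lie{su}(2)\subset\lie e_{7(-25)} .
\end{gather*}
The corresponding connected subgroup $G'\subset G^0$ is semisimple and contains
a compact maximal torus of $G^0$. So $c$ is the image of some
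$c'\in\pi_1(G')$. The grading element lies in the complexification of the first
factor. That factor has real rank $r$, and its roots are long roots of $\fg$.
Hence the image of $c'$ in the fundamental group of its adjoint group has the
same Toledo invariant as $c$, and satisfies \eqref{eq:MW}.

By Theorem~\ref{thm:upq} and the case of $\lie{so}^*(12)$ above, this image is
the type of a polystable pair. The adjoint group of the compact factor has
representations of every class, by Section~\ref{sub:compact}. Together these
give a representation in the adjoint group of $G'$ whose class is the image of
$c'$. It lifts to a representation in $G'$ of class $c'$. Its $G$-Higgs bundle
is a polystable pair of type $c$, and it is not dense.
\end{proof}

\subsection{Summary}

\begin{theorem}\label{thm:II}
If $\fg_\R$ is of Hermitian type and is not isomorphic to any $\lie{su}(p,q)$,
then no totally dense component of $\cM(G)$ contains a pair.
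\end{theorem}

\begin{proof}
By Lemma~\ref{lem:transverse}, a component containing a pair contains the point
of a transverse semistable pair. If $\fg_\R$ is of tube type and
$\tau=r(2g-2)$, then $\det\phi$ has no zeros, and this point is not dense by
Lemma~\ref{lem:sl2}. In all other cases the component contains a non-dense
point by Propositions~\ref{prop:connect} and~\ref{prop:models}.
\end{proof}

\section{Analysis of the components III: the groups $\PU(p,q)$}\label{sec:III}

\subsection{Reduction to coprime signature}

Let $1\le p\le q$ and $n=p+q$. By Theorem~\ref{thm:upq}, we have to decide which
topological types contain a non-dense representation.

Suppose that $d=\gcd(p,q)>1$. Take a connected unramified cyclic cover $Y\to X$
of degree $d$. The bound of Theorem~\ref{thm:upq} on $(a,b)$ for $\PU(p,q)$ on
$X$ is the same as the bound for $\PU(p/d,q/d)$ on $Y$. So every component
contains a direct image from $Y$. This splits when pulled back to $Y$, and is
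not dense.

For $\PU(1,1)=\PSL(2,\R)$, a non-dense representation is elementary and has
Euler number zero. The component with Euler number zero contains the trivial
representation. This gives case (1) of Theorem~\ref{thm:main}.

From now on $p<q$ are coprime. Complex conjugation exchanges $\cR_k$ and
$\cR_{-k}$, so assume $k\ge0$. Put
\[
\mu=\frac{a+b}n,\qquad t=\frac kn=a-p\mu,\qquad m=\gcd(k,n),\qquad
\nu=\frac nm .
\]
Since $k\equiv-p(a+b)\pmod n$, the denominator of $\mu$ is $\nu$.

\subsection{Reducible representations}

\begin{proposition}\label{prop:reducible}
All representations in $\cR_k$ are projectively irreducible on $\C^n$ if and
only if $m=1$ or condition \textup{(B)} holds.
\end{proposition}

\begin{proof}
If $\cR_k$ contains a reducible representation, it contains a semisimple
reducible one. A minimal invariant subspace $N$ is either non-degenerate or
isotropic. In the second case, the sum of $N$ and an invariant complement of
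$N^\perp$ is non-degenerate, and it is proper because $p\ne q$. So the Higgs
bundle is a sum of $\U(p_i,q_i)$-Higgs bundles, $i=1,2$, both of slope $\mu$.
Conversely, any such sum is reducible.

By Theorem~\ref{thm:upq}, such a polystable sum exists if and only if we can
write $(p,q,t)=(p_1,q_1,t_1)+(p_2,q_2,t_2)$, with $p_i,q_i\ge0$ and
\begin{equation}\label{eq:split}
0<p_i+q_i\in\nu\Z,\qquad t_i+p_i\mu\in\Z,\qquad
|t_i|\le r_i(g-1),\quad r_i=\min(p_i,q_i).
\end{equation}
When $r_i=0$, the summand is just a polystable vector bundle.

There is no such splitting if $m=1$. Let $m\ge2$. If $q-p\ge\nu$, take
$(p_1,q_1,t_1)=(0,\nu,0)$. If $p\ge\nu$, take $(p_1,q_1)=(\nu,\nu)$ and
$t_1=\min\{\lfloor t\rfloor,\nu(g-1)\}$. This is admissible even for $p=\nu$,
since then $\nu=1$ and $t\in\Z$. Otherwise $n<2p+\nu<3\nu$. So the only case
left is $m=2$ and $q<3p$.

In that case $p$ is odd and $p<\nu=n/2$. A splitting has $p_i+q_i=\nu$,
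$p_1=x$ and $p_2=p-x$, where $0\le x\le p$. The values of $t_i$ allowed by
\eqref{eq:split} form an arithmetic progression of step one. Its least term is
at most zero, and its greatest term is $r_i(g-1)-\{p_i\mu\}$, where braces
denote the fractional part. Put $\delta=\Delta/n=p(g-1)-t$, so that
$\delta\equiv p\mu\pmod 1$. A splitting with the given $x$ exists if and only if
\begin{equation}\label{eq:delta}
\delta\ge(p-r_1-r_2)(g-1)+\{p_1\mu\}+\{p_2\mu\}.
\end{equation}
The two sides are congruent modulo one.

For $x=(p-1)/2$ we have $r_i=p_i$, and the right side is less than two. So
\eqref{eq:delta} holds if $\delta\ge1$. If $\delta<1$, it holds exactly when
$r_i=p_i$ for both $i$ and $\{x\mu\}\le\delta$. The first requirement says that
$p-n/4\le x\le n/4$. As $\mu\equiv p'\Delta/n\pmod1$, the second says that
$(xp'\Delta\bmod n)\le\Delta$. So there is no splitting exactly when (B) holds.
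\end{proof}

\subsection{Irreducible representations}

Consider the tensor product homomorphism
$\PU(p_1,q_1)\times\PU(p_2,q_2)\to\PU(p,q)$, where $1\le p_i<q_i$. Each pair
$p_i,q_i$ is coprime, because $p,q$ is. On Higgs bundles the homomorphism gives
$V=(V_1\otimes W_2)\oplus(W_1\otimes V_2)$, whence
$t=(q_2-p_2)t_1+(q_1-p_1)t_2$. By Theorem~\ref{thm:upq}, $\cR_k$ contains a
representation factoring through such a product if and only if $k$ is a tensor
value. These representations are not dense.

\begin{proposition}\label{prop:irreducible}
Assume that $m=1$, or that $m=2$ and $q<3p$. An irreducible $\rho\in\cR_k$ is
dense or factors through a tensor product as above.
\end{proposition}

\begin{proof}
We have $n\ge3$. If $m=2$, then $p$ and $q$ are odd with $p<q<3p$, so $n\ge8$.
Let $\hat\Gamma\subset\U(p,q)$ be the preimage of $\rho(\Gamma)$, and let $A$
be its Zariski closure in $\GL(n,\C)$.

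We use twice the following remark. Suppose that the Hermitian form is a product
$h_1\otimes h_2$ and is preserved by $u_1\otimes u_2$. Then $u_i$ multiplies
$h_i$ by a real scalar. Since $p\neq q$, neither $h_i$ is equivalent to its
negative. So the scalars are positive, and both $u_i$ can be rescaled to be
unitary.

\emph{Step 1: $A^0$ is irreducible.} The group $\hat\Gamma$ permutes
transitively the isotypic components of $\hat\Gamma\cap A^0$. The form pairs
each component with exactly one component. If it were a different one, we would
get $p=q$. So the components are mutually orthogonal and isometric. Their number
divides $p$ and $q$, hence is one.

Thus $\C^n=N\otimes U$, where $A^0$ acts irreducibly on $N$ and trivially on
$U$. By Schur's lemma the form is a product $h_N\otimes h_U$, and every element
of $\hat\Gamma$ is a tensor product. By the remark, $\hat\Gamma$ induces a
finite irreducible subgroup of $\PU(h_U)$. This forces $h_U$ to be definite. So
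$\dim U$ divides $p$ and $q$, and $\dim U=1$.

\emph{Step 2: the simple factors.} Now $A^0=\C^*A_1\cdots A_l$ with $A_i$
simple, and $\C^n=N_1\otimes\dots\otimes N_l$. Both $\hat\Gamma$ and the
Hermitian adjoint permute the subalgebras $\End(N_i)$. If together they do not
act transitively, we can group the factors as $\C^n=N'\otimes N''$ so that they
preserve $\End(N')$ and $\End(N'')$. The form is then a product, and by the
remark $\rho$ factors through a tensor product. Neither factor is definite,
because its dimension would divide $p$ and $q$.

So assume that the action is transitive. Then all $N_i$ have the same dimension
$d$, and $n=d^l$. Lift the images of the standard generators of $\Gamma$ to
$\GL(n,\C)$. The product of their commutators is a scalar $\zeta$, independent
of the lifts. It is the obstruction to lifting $\rho$ to $\SL(n,\C)$, so
$\zeta=\exp(\pm2\pi i\mu)$, which has order $\nu$.

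Let $l\ge2$. The lifts can be taken from $\SL(d,\C)^l\rtimes S_l$. An element of
this group that acts as a scalar acts by a $d$-th root of unity. So
$d^l=m\nu\le md$. This gives $m=2$ and $n=4$, which was excluded.

\emph{Step 3: one simple factor.} Let $l=1$. The normalizer of $A_1$ in
$\GL(n,\C)$ is $\C^*(A_1\rtimes F)$, where $F$ is the group of diagram
automorphisms preserving the highest weight, acting so as to fix a highest
weight vector. A scalar in $A_1\rtimes F$ lies in $A_1$. Hence $\nu$ divides the
order $j$ of the centre of $A_1$, which is cyclic, and $n\le mj$.

Suppose that $A_1$ is not of type $A$. Then $j\le2$, or $j=3$ and $n\ge27$, or
$j=4$ and $n\ge16$. Each contradicts $n\le mj$, given the bounds on $n$ at the
start of the proof.

So $A_1$ is a quotient of some $\SL(v,\C)$, and $n\le mv$. If $n=v$, then $\rho$
is dense. Otherwise $m=2$ and $8\le n\le2v$. For $v\ge4$, a non-trivial
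irreducible representation of $\SL(v,\C)$ other than $\C^v$ and its dual has
dimension at least $v(v-1)/2$. Moreover $\SL(4,\C)$ has none of dimension eight.
So $v=5$, and $\C^n$ is $\Lambda^2\C^5$ or its dual. The real forms of
$\lie{sl}_5$ preserving a Hermitian form on this space are $\lie{su}(5)$,
$\lie{su}(1,4)$ and $\lie{su}(2,3)$. They give $(p,q)=(0,10)$ or $(4,6)$, which
are not coprime.
\end{proof}

\subsection{Summary}

\begin{theorem}\label{thm:III}
The totally dense components of $\Hom(\Gamma,\PU(p,q))$ are those in cases
\textup{(1)} and \textup{(3)} of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Only coprime $p<q$ remain. By Propositions~\ref{prop:reducible}
and~\ref{prop:irreducible}, $\cR_k$ is totally dense if and only if $k$ is not a
tensor value and either $m=1$ or (B) holds. By \eqref{eq:gap}, condition (B)
already excludes tensor values.
\end{proof}

\section{The semisimple case}\label{sec:semisimple}

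Let $G$ now be a connected semisimple Lie group with finite centre. Its adjoint
group is a product $G_1\times\dots\times G_l$ of connected simple groups. Call a
representation dense if its image in the adjoint group is. The space
$\Hom(\Gamma,G)$ is a covering of a union of components of
$\prod\Hom(\Gamma,G_i)$ \cite[Section 2]{Go}. So each of its components $C$ maps
onto a product $C_1\times\dots\times C_l$ of components.

\begin{theorem}
The component $C$ is totally dense if and only if every $C_i$ is in the list of
Theorem~\ref{thm:main} and no isomorphism $G_i\to G_j$, $i\neq j$, carries $C_i$
to $C_j$.
\end{theorem}

\begin{proof}
The first condition is clearly necessary. If the second fails, some
representation in $C$ projects into the graph of an isomorphism. Conversely,
suppose that all projections of $\rho\in C$ are dense and that $\rho$ is not. By
Goursat's lemma, the Zariski closure projects onto the graph of an isomorphism
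between two factors. This isomorphism is defined over $\R$, and it carries $C_i$
to $C_j$.
\end{proof}

\begin{corollary}
Every representation of $\Gamma$ in $\Sp(2n,\R)$ with $n\ge3$, or in $\SU(p,q)$
with $p+q\ge3$, deforms into a proper reductive algebraic subgroup. For
$\Sp(4,\R)$ the only exceptions are the $2g-3$ components of \cite{BGG12} and
the $2g-3$ corresponding components with opposite Toledo invariant.
\end{corollary}

\begin{proof}
The algebras $\lie{sp}(2n,\R)$, $n\ge3$, are not in the list. A representation
in $\SU(p,q)$ has $k$ divisible by $p+q$, so (A) and (B) fail. For $\SO(2,3)$
the components $\cX_d$ have extremal Toledo invariant \cite{AC,Co}, so the main
theorem of \cite{BGG12} gives the count.
\end{proof}

\appendix
\section{Table}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
Group & Values of $k$ for which $\cR_k$ is totally dense\\
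\hline\hline
$\PU(1,q)$, $q\ge2$ & $\gcd(k,q+1)=1$\\
\hline
$\PU(p,q)$, $p+q$ an odd prime & $k$ not divisible by $p+q$\\
\hline
$\PU(3,5)$ & $k$ odd, or $|k|=24(g-1)-2$\\
\hline
$\PU(5,7)$ & $|k|=60(g-1)-2$, or $\gcd(k,12)=1$ and $k$ is not\\
 & $8k_1+3k_2$ with $|k_1|\le3(g-1)$, $|k_2|\le4(g-1)$\\
\hline
\end{tabular}
\medskip
\caption{Examples of Theorem~\ref{thm:main}(3), for $|k|\le(p+q)p(g-1)$. For
$\PU(5,7)$, the component $\cR_1$ consists of irreducible representations but
is not totally dense.}\label{tab}
\end{table}

\end{document}
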